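\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grid}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{titlepage}

\title{Approximate Nearest Neighbor Search \\ under Fr\'echet Distance in Near-Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give data structures for $(1+\eps)$-approximate nearest neighbor search under the continuous Fr\'echet distance. The input is a set of $n$ polygonal curves in $\real^d$ with $m$ vertices each, and a query is a curve with $k \leq m$ vertices. Put $N = mn$. For a search radius fixed in advance, we obtain a deterministic structure of size $n \cdot O(m/k)^k \cdot O(1/\eps)^{4dk} \cdot \log^{2k-4} N$ with query time $O(\log N)^{2k-4} \cdot O(kd\log(N/\eps))$. Removing the fixed radius costs polylogarithmic factors and a factor $1/\eps$ in space. No bound depends on the spread, diameter, or length of the curves. For $d \geq 2$, all earlier structures with this property and polylogarithmic query time use $n^{\Omega(k)}$ space. Another choice of parameters, combined with a random projection, removes all exponential dependence on $d$: the query time is polynomial in $k$, $d$, $1/\eps$ and $\log N$, and the size is $N^{O(k\eps^{-2}\log(1/\eps))} + O(d\eps^{-2}\log N)$. We also show that near-linear space forces a query time of $\Omega(\log n/\log\log n)$ in the cell-probe model, already for planar curves with ten vertices and any approximation ratio below $3$. Hence, for constant $m \geq k \geq 10$, $d \geq 2$ and $\eps$, the optimal query time with near-linear space is $(\log n)^{\Theta(1)}$.
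\end{abstract}

\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

Finding the stored trajectory that best resembles a given one is a basic operation on movement data, and the Fr\'echet distance $d_F$ is a standard measure of resemblance. Let $T$ be a set of $n$ polygonal curves in $\real^d$ with $m$ vertices each, and let query curves have $k$ vertices, where $2 \leq k \leq m$. The \emph{$\lambda$-ANN} problem is to preprocess $T$ so that, given a query $\sigma$, we can report a curve of $T$ whose distance from $\sigma$ is at most $\lambda$ times the minimum. In the \emph{$(\lambda,\delta)$-ANN} problem, a radius $\delta > 0$ is fixed in advance. The answer is a curve within distance $\lambda\delta$ of $\sigma$ or ``no'', and ``no'' is allowed only if no curve of $T$ is within distance $\delta$. It has been open whether these problems can be solved for $\lambda = 1+\eps$ and $d \geq 2$ with space near-linear in $n$ and polylogarithmic query time, even when $m$, $k$, $d$ and $\eps$ are constants. We show that they can.

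\vspace{8pt}

\noindent\textbf{Previous works.}
For the \emph{discrete} Fr\'echet distance, a line of work~\cite{Ind02,DS17,EP18} led to the $(1+\eps,\delta)$-ANN structure of Filtser~et~al.~\cite{FFK20}, which has size $n \cdot O(1/\eps)^{kd}$ and query time $O(kd)$. It stores the answers for all grid curves near the input. This approach does not carry over to $d_F$, because a query vertex can lie anywhere along a long input edge. Indeed, curves of constant size have unbounded doubling dimension under $d_F$~\cite{DKS16}. For $d = 1$, Driemel and Psarros~\cite{DP20} achieved the ratio $2+\eps$, and Bringmann~et~al.~\cite{BDNP22} achieved $1+\eps$ with size $n \cdot O(m/(k\eps))^k$ and query time $O(1)^k$. The latter authors asked whether the bounds for the discrete distance can be obtained for $d_F$, and they left the case $d \geq 2$ open.

For $d \geq 2$, the structures of Mirzanezhad~\cite{Mir20} and Conradi~et~al.~\cite{CDK23} have sizes that grow polynomially with the diameter and the spread of the input, respectively. Afshani and Driemel~\cite{AD18} gave an exact fixed-radius structure in the plane of size $n(\log\log n)^{O(m^2)}$, but its query time is $\sqrt{n}\log^{O(m^2)} n$. Cheng and Huang~\cite{CH23b} obtained $(1+\eps)$-ANN structures with no geometric parameter in the bounds. For $d \in \{2,3\}$, the size is $O(1/\eps)^{O(k)} \cdot \tilde{O}\bigl(k(mn)^{4k-4}\bigr)$ and the query time is $O(1/\eps)^{O(k)} \cdot \tilde{O}(k)$. For $d \geq 4$, the size is $\tilde{O}\bigl(k(mnd^d/\eps^d)^{O(k+1/\eps^2)}\bigr)$ and the query time is $\tilde{O}\bigl(k(mn)^{0.5+\eps}/\eps^d + k(d/\eps)^{O(dk)}\bigr)$. They left open the removal of the exponential dependence on $d$. Their later exact structure~\cite{CH24} has query time $(dk)^{O(1)}\log(kmn)$ and size $O(kmn)^{\mathrm{poly}(d,k)}$. In short, the known solutions with polylogarithmic query time either depend on the geometry of the input or use $n^{\Omega(k)}$ space.

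Lower bounds are known for exact range reporting on a pointer machine~\cite{AD18,BD24}, and for near neighbor structures that make a constant number of memory probes~\cite{DP20}. Bringmann~et~al.~\cite{BDNP22} also gave reductions from the orthogonal vectors problem, including one for ratios below 3 in the plane.

\vspace{8pt}

\noindent\textbf{Our results.}
Throughout, let $N = mn$, $\eps \in (0,1/2]$, and
\[
\Gamma = O(m/k)^k \cdot O(1/\eps)^{4dk}.
\]
For every positive integer $h \leq \lceil \log N\rceil$, we construct a deterministic $(1+\eps,\delta)$-ANN structure of size $n\Gamma \cdot (hN^{1/h})^{2k-4}$ with query time $O\bigl(h^{2k-4}kd\log(N/\eps)\bigr)$ (Theorem~\ref{thm:near}). The preprocessing time exceeds the size bound by a factor $O(m+\log n)$. Suppose that $m$, $k$, $d$ and $\eps$ are constants. Then $h = \lceil\log N\rceil$ gives size $O(n\log^{2k-4} n)$ and query time $O(\log^{2k-3} n)$, and a large constant $h$ gives size $O(n^{1+\eta})$ and query time $O(\log n)$ for any fixed $\eta > 0$. With $h = 1$, the query time is $O(kd\log(N/\eps))$ in every dimension.

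The bounds extend to $(1+\eps)$-ANN, still with preprocessing time near-linear in $n$ (Theorem~\ref{thm:nearest}). Since our query time is linear in $d$, we can apply a random projection and remove all exponential dependence on $d$ (Theorem~\ref{thm:high}), which answers the question in~\cite{CH23b}. For the ratio $3+\eps$, the size can be made independent of $m$ (Theorem~\ref{thm:three}).

We also prove unconditionally that $n\log^{O(1)} n$ space requires $\Omega(\log n/\log\log n)$ query time for $d = 2$, $k = m = 10$, and every ratio below 3 (Theorem~\ref{thm:lower}). For curves of constant size, this answers the question of Bringmann~et~al.\ in two and more dimensions: the discrete bounds can be matched up to polylogarithmic factors, and they cannot be matched exactly. We do not determine the best exponent of the logarithm, and we do not show that the factor $O(m/k)^k$ is necessary. For $d = 1$, the structure in~\cite{BDNP22}, which has the same factor, remains more efficient than our near-linear one.

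Our starting point is the notion of a configuration that Cheng and Huang~\cite{CH23a} introduced for curve simplification and clustering. Their idea is to discretize the \emph{edges} of an unknown curve. Each edge is pinned by two grid cells that it passes through, and a vertex far from the input vertices is left free to move along a line. They used pairs of cells again in~\cite{CH23b}, where an edge of the query is pinned by the first and last input vertex neighborhoods that it meets. These can belong to any input curves, which causes the $n^{\Omega(k)}$ space.

We add two ingredients. First, we pin the edges at a hierarchy of axis-parallel hyperplanes, in the manner of orthogonal range searching~\cite{BM80}. A query and an input curve can then each list a few pins on their own, and the two lists are sure to contain a common choice if the curves are close. Second, we show that the vertices between two pins can be slid to a number of positions that is independent of the distance between the pins. So a query does not have to guess the input edge that these vertices are matched to, and its running time has no factor $\eps^{-d}$.

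\vspace{8pt}

\noindent\textbf{Notations.}
We write $[n] = \{1,\ldots,n\}$, and logarithms have base 2. The $c$-th coordinate of $x \in \real^d$ is $x[c]$, its Euclidean norm is $\|x\|$, and its maximum norm is $\|x\|_\infty$. The oriented segment from $x$ to $x'$ is $xx'$. Its \emph{dominant axis} is the least $c \in [d]$ with $|x'[c]-x[c]| = \|x'-x\|_\infty$.

A curve $\sigma = (w_1,\ldots,w_k)$ is the piecewise linear map on $[1,k]$ with $\sigma(j) = w_j$. Points on a curve are ordered by their parameters. Vertices may repeat, so shorter curves can be padded. An input curve is written $\tau = (v_1,\ldots,v_m)$, and $\tau_a$ is its edge $v_av_{a+1}$. A \emph{matching} is a simultaneous, continuous and monotone traversal of two curves from start to end. The distance $d_F$ is the minimum, over all matchings, of the largest distance between the two moving points. It satisfies the triangle inequality, and linear interpolation shows that $d_F(xx',yy') = \max\{\|x-y\|,\|x'-y'\|\}$.

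We use the real RAM with square roots and the floor function. A curve is reported by its index. Hidden constants are absolute unless we declare a parameter fixed.

\section{Near neighbors of a query curve}
\label{sec:near}

Scale space so that $\delta = 1$. In this section, we assume that $1/\eps$ is an integer at least 6, and we aim for the ratio $1+12\eps$.

\subsection{Configurations}
\label{sec:config}

Let $\grid = (\eps/\sqrt{d})\,\mathbb{Z}^d$. For $x \in \real^d$, let $\hat{x} \in \grid$ be obtained by rounding every coordinate down, so $\|x-\hat{x}\| \leq \eps$. A ball of radius at most 5 meets $O(1/\eps)^d$ grid cells, because these cells lie in a ball of radius 6, whose volume is $O(1/\sqrt{d})^d$. A graph search over the cells lists the grid points in such a ball in $O(1/\eps)^d$ time.

A \emph{split curve} is a concatenation $\Sigma = (\chi_0,\pi_1,\chi_1,\ldots,\pi_g,\chi_g)$ of segments $\chi_l$, called \emph{cores}, and polygonal curves $\pi_l$, called \emph{links}. Any piece may be a single point. The endpoints of the cores are the \emph{pins}. We say that $\Sigma$ \emph{$\rho$-fits} a curve $\tau$ if $\tau$ can be cut into $2g+1$ consecutive subcurves, possibly single points, such that:
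\begin{itemize}
\item each subcurve is within Fr\'echet distance $\rho$ of the corresponding piece of $\Sigma$;
\item the subcurve that corresponds to a link is contained in one edge of $\tau$.
\end{itemize}
Concatenating the matchings shows that $d_F(\Sigma,\tau) \leq \rho$ in this case.

A \emph{split of a query} $\sigma = (w_1,\ldots,w_k)$ is given by indices $1 = j_0 < \cdots < j_g = k-1$ and a subsegment $\chi_l$ of each edge $w_{j_l}w_{j_l+1}$, where $\chi_0$ starts at the start of $\sigma$ and $\chi_g$ ends at the end of $\sigma$. The link $\pi_l$ is the part of $\sigma$ between $\chi_{l-1}$ and $\chi_l$. It has $r_l = j_l-j_{l-1}$ inner vertices, which we keep even if they coincide with pins. Note that $\sum_l r_l = k-2$ and $g \leq k-2$.

We round a core $pq$ to $\hat{p}\hat{q}$. Rounding the inner vertices of a link to $\grid$ would leave a number of outcomes that grows with the length of the link, so we proceed differently. Let $\pi = (u_0,\ldots,u_{r+1})$ be a link. Put
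\[
x = \hat{u}_0, \qquad x' = \hat{u}_{r+1}, \qquad L = \lfloor \|x'-x\| \rfloor + 1, \qquad e = (x'-x)/L.
\]
So $\|e\| < 1$, and $\|e\| \geq 1/2$ if $L \geq 2$. The following steps keep the short gaps between consecutive vertices and round the long ones coarsely.

\begin{quote}
\textbf{Step 1.} Set $t_0 = 0$ and $t_{r+1} = L$. For $j = 1,\ldots,r$ in turn, let $t_j$ be the least integer in $[t_{j-1},L]$ with $\|u_j-x-t_je\| \leq 4$. If there is none, the rounding \emph{fails}. Put $z_j = u_j-x-t_je$ for $0 \leq j \leq r+1$.

\textbf{Step 2.} For $j \in [r+1]$, put $\gamma_j = \min\{t_j-t_{j-1},36\}$. For $0 \leq j \leq r+1$, put $G_j = \sum_{i=1}^j\gamma_i$. The values $t_j-G_j$ are non-decreasing, from $0$ to $E = L-G_{r+1}$. Put $\nu_j = \lfloor (t_j-G_j)/(\eps E)\rfloor$, or $\nu_j = 0$ if $E = 0$.

\textbf{Step 3.} Put $\tilde{t}_j = G_j+\nu_j\eps E$ and $\tilde{u}_j = x+\tilde{t}_je+\hat{z}_j$. Return $\tilde{\pi} = (\tilde{u}_0,\ldots,\tilde{u}_{r+1})$.
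\end{quote}

Each $t_j$ is found by solving a quadratic inequality, so the rounding takes $O(rd)$ time. We have $\hat{z}_0 = \hat{z}_{r+1} = 0$ and $\tilde{t}_0 = 0$, and $\tilde{t}_{r+1} = L$ because $1/\eps$ is an integer. Thus $\tilde{\pi}$ runs from $x$ to $x'$. It is determined by $x$, $x'$ and its \emph{code}, which consists of
\[
\gamma_1,\ldots,\gamma_{r+1} \in \{0,\ldots,36\}, \qquad \nu_1,\ldots,\nu_r \in \{0,\ldots,1/\eps\}, \qquad \hat{z}_1,\ldots,\hat{z}_r \in \{z \in \grid : \|z\| \leq 5\}.
\]

A vertex may move by about $\eps L$, so $d_F(\pi,\tilde{\pi})$ need not be $O(\eps)$. Still, the distance to any nearby segment hardly changes, because such a segment is almost parallel to the direction of the move. The next lemma states this precisely. We prove it in Appendix~\ref{app:slide}.

\begin{lemma}\label{lem:slide}
Let $\pi$ be a link and let $yy'$ be a segment.
\begin{enumerate}[(i)]
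\item If $d_F(\pi,yy') \leq 1$, the rounding of $\pi$ does not fail.
\item Suppose that the rounding does not fail and that $\rho \leq 2$. If one of $\pi$ and $\tilde{\pi}$ is within Fr\'echet distance $\rho$ of $yy'$, the other is within $\rho+6\eps$.
\end{enumerate}
\end{lemma}

A \emph{configuration} consists of positive integers $r_1,\ldots,r_g$ with sum $k-2$, a sequence of $2g+2$ pins in $\grid$, and, for each $l \in [g]$, a code for a link with $r_l$ inner vertices. We store it as a string of $O(kd)$ integers. By the formulas above, every configuration defines a split curve, and we identify the two. If $\Sigma$ is a split of a query and no rounding fails, rounding all its pieces gives a configuration $\tilde{\Sigma}$.

\begin{lemma}\label{lem:round}
Let $\Sigma$ be a split of $\sigma$ and let $\tau$ be any curve.
\begin{enumerate}[(i)]
\item If $\Sigma$ $1$-fits $\tau$, then $\tilde{\Sigma}$ exists and $(1+6\eps)$-fits $\tau$.
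\item If $\tilde{\Sigma}$ exists and $(1+6\eps)$-fits $\tau$, then $d_F(\sigma,\tau) \leq 1+12\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts, keep the given cutting of $\tau$. A core and its rounding are within Fr\'echet distance $\eps$ of each other. The subcurve assigned to a link is a segment, so Lemma~\ref{lem:slide} applies, with $\rho = 1$ in (i) and $\rho = 1+6\eps \leq 2$ in (ii).
\end{proof}

\subsection{Splitting a query curve}
\label{sec:split}

Fix a positive integer $h \leq \lceil\log N\rceil$ and put $b = \lceil N^{1/h}\rceil$. For each axis $c \in [d]$, sort the distinct $c$-th coordinates of all input vertices and rank them starting from 1. For each \emph{level} $i \in [h]$, let $W_{c,i}$ consist of the values whose rank is divisible by $b^{h-i}$. Let $W_{c,0} = \emptyset$. These sets are nested, and $W_{c,h}$ contains all the values. For every $i \in [h]$, each connected component of $\real \setminus W_{c,i-1}$ contains at most $b$ elements of $W_{c,i}$.

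For each edge $w_jw_{j+1}$ of a query $\sigma$ and each level $i \in [h]$, we define a closed set $M_{j,i} \subseteq [j,j+1]$ of \emph{marked} parameters.

\begin{itemize}
\item The edge is \emph{long} if $\|w_{j+1}-w_j\|_\infty > 12$. Let $c$ be its dominant axis. Then $M_{j,i}$ consists of all $\theta \in [j,j+1]$ such that $\sigma(\theta)[c]$ is within 1 of an element of $W_{c,i}$.
\item Otherwise the edge is \emph{short}. If for every $c \in [d]$ the value $w_j[c]$ is within 13 of an element of $W_{c,i}$, then $M_{j,i} = [j,j+1]$. If not, $M_{j,i} = \emptyset$.
\end{itemize}

We have $M_{j,1} \subseteq \cdots \subseteq M_{j,h}$. In both cases, the definition implies:
\begin{equation}\label{eq:marked}
\text{if $\theta \in [j,j+1]$ and $\sigma(\theta)$ is within distance 1 of an input vertex, then $\theta \in M_{j,h}$.}
\end{equation}
The minimum and maximum of $M_{j,i}$ are found in $O(d\log N)$ time by binary search.

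A \emph{level assignment} gives each edge $j \in [k-1]$ two levels $i_j,i'_j \in [h]$, subject to $i_1 = i'_{k-1} = h$. There are $h^{2k-4}$ assignments. Under an assignment, edge $j$ receives the core with parameter interval $[\min M_{j,i_j},\,\max M_{j,i'_j}]$ if both sets are non-empty, and no core otherwise. The interval is well defined because one of the two sets contains the other. If some core starts at parameter 1 and some core ends at parameter $k$, we obtain a split of $\sigma$, and we round it. Let $\mathcal{Q}(\sigma)$ be the set of configurations obtained over all assignments. It has at most $h^{2k-4}$ elements and is computed in $O(h^{2k-4}kd\log N)$ time.

\subsection{Constraints with respect to an input curve}
\label{sec:constraints}

We now describe the configurations that an input curve $\tau$ stores. For a vertex $v$ of $\tau$ and an axis $c$, define
\[
W_c(v) = \bigcup_{i \in [h]} \bigl\{ s \in W_{c,i} : \text{the closed interval between $s$ and $v[c]$ avoids $W_{c,i-1}$} \bigr\}.
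\]
Each level contributes at most $b$ values, so $|W_c(v)| \leq bh$. The set contains all of $W_{c,1}$. It also contains $v[c]$, as we see by taking the least $i$ with $v[c] \in W_{c,i}$.

An axis $c$ is \emph{steep} for the edge $\tau_a$ if $|v_{a+1}[c]-v_a[c]| \geq \frac12\|v_{a+1}-v_a\|_\infty$. The dominant axis is always steep. The \emph{zone} of $\tau_a$ is
\[
Z_a = \bigl\{ y \in \tau_a : |y[c]-s| \leq 26 \text{ for some steep axis $c$ and some } s \in W_c(v_a) \cup W_c(v_{a+1}) \bigr\}.
\]
Let $\mathcal{I}(\tau)$ be the set of configurations that satisfy the three constraints below. The first two bound the number of configurations, and the third makes $\tau$ a correct answer.

\begin{quote}
\textbf{Constraint 1:} The first pin is within distance 2 of $v_1$, and the last pin is within distance 2 of $v_m$.

\textbf{Constraint 2:} There are indices $a_1 \leq \cdots \leq a_g$ in $[m-1]$ such that, for every $l \in [g]$, both endpoints of the $l$-th link are within distance 2 of $Z_{a_l}$.

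\textbf{Constraint 3:} The configuration $(1+6\eps)$-fits $\tau$.
\end{quote}

The next lemma is the main step. It shows that close curves always agree on a configuration.

\begin{lemma}\label{lem:meet}
If $\tau \in T$ and $d_F(\sigma,\tau) \leq 1$, then $\mathcal{Q}(\sigma) \cap \mathcal{I}(\tau) \neq \emptyset$.
\end{lemma}
\begin{proof}
Fix a matching that keeps the distance at most 1. For each $a \in [m]$, pick a moment at which $\tau$ is at parameter $a$, taking the initial moment for $a = 1$ and the final moment for $a = m$. Let $\phi_a$ be the parameter of $\sigma$ at that moment. We call $1 = \phi_1 \leq \cdots \leq \phi_m = k$ the \emph{anchors}. We have $\|\sigma(\phi_a)-v_a\| \leq 1$, and every point of $\sigma$ with parameter in $[\phi_a,\phi_{a+1}]$ is within distance 1 of $\tau_a$.

\vspace{6pt}

\noindent\textbf{Choosing the levels.} If $[j,j+1]$ contains no anchor, set $i_j = i'_j = 1$. Otherwise, let $i_j$ be the least level $i$ such that $M_{j,i}$ has an element at or before the first anchor in $[j,j+1]$. Let $i'_j$ be the least level $i$ such that $M_{j,i}$ has an element at or after the last anchor in $[j,j+1]$. These levels exist by~\eqref{eq:marked}. Finally, raise $i_1$ and $i'_{k-1}$ to $h$. Under this assignment, every anchor lies in a core. In particular, the parameters 1 and $k$ do, so we obtain a split $\Sigma$ of $\sigma$.

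\vspace{6pt}

\noindent\textbf{Constraints 1 and 3.} Let $[\alpha_l,\beta_l]$ be the parameter interval of the $l$-th link. No anchor lies in $(\alpha_l,\beta_l)$. Let $a_l$ be the largest $a \in [m-1]$ with $\phi_a \leq \alpha_l$. Then $[\alpha_l,\beta_l] \subseteq [\phi_{a_l},\phi_{a_l+1}]$ and $a_1 \leq \cdots \leq a_g$. In the part of the matching between the moments picked for $a_l$ and $a_l+1$, make two cuts, at the first moments when $\sigma$ is at $\alpha_l$ and at $\beta_l$. The cuts for $l = 1,\ldots,g$ occur in order, and they assign a subsegment of $\tau_{a_l}$ to the $l$-th link. Thus $\Sigma$ 1-fits $\tau$. By Lemma~\ref{lem:round}(i), $\tilde{\Sigma}$ exists, belongs to $\mathcal{Q}(\sigma)$, and satisfies constraint~3. Constraint~1 holds because $1+\eps \leq 2$.

\vspace{6pt}

\noindent\textbf{Constraint 2.} Fix $l$, and write $a = a_l$, $\theta = \beta_l$ and $p = \sigma(\theta)$. The argument for $\alpha_l$ is symmetric. The point $p$ is the start of the core on some edge $j \geq 2$. Take $y \in \tau_a$ with $\|p-y\| \leq 1$. Since $\|\hat{p}-y\| \leq 2$, it suffices to show that $y \in Z_a$.

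\vspace{4pt}

\underline{Case 1}: $\|p-v\|_\infty \leq 13$ for some $v \in \{v_a,v_{a+1}\}$. Let $c$ be the dominant axis of $\tau_a$. Then $|y[c]-v[c]| \leq 14$ and $v[c] \in W_c(v)$, so $y \in Z_a$.

\vspace{4pt}

Assume from now on that Case~1 does not apply. Let $J$ be the set of $\theta' \in [j,j+1]$ with $\|\sigma(\theta')-p\|_\infty \leq 12$. It is an interval that contains $\theta$ but neither $\phi_a$ nor $\phi_{a+1}$. Therefore $J \subseteq (\phi_a,\phi_{a+1})$.

\vspace{4pt}

\underline{Case 2}: Edge $j$ is short. Then $J = [j,j+1]$, so the edge has no anchor and $i_j = 1$. The edge has a core, so $M_{j,1} \neq \emptyset$. Hence, for the dominant axis $c$ of $\tau_a$, some $s \in W_{c,1}$ satisfies $|w_j[c]-s| \leq 13$. It follows that $|y[c]-s| \leq 1+12+13 = 26$, and $y \in Z_a$.

\vspace{4pt}

\underline{Case 3}: Edge $j$ is long. Let $c$ be its dominant axis. We first show that $c$ is steep for $\tau_a$. The edge contains a point $p'$ with $\|p'-p\|_\infty = |p'[c]-p[c]| = 6$. The parameter of $p'$ is in $J$, so some $y' \in \tau_a$ satisfies $\|p'-y'\| \leq 1$. Then $|y'[c]-y[c]| \geq 4$ and $\|y'-y\|_\infty \leq 8$. Since $y'-y$ is parallel to $\tau_a$, the axis $c$ is steep.

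Write $i = i_j$. As $\theta \in M_{j,i}$, some $s \in W_{c,i}$ satisfies $|p[c]-s| \leq 1$, and so $|y[c]-s| \leq 2$. It remains to show that $s \in W_c(v_{a+1})$. This is clear if $i = 1$. If $i > 1$, then $[j,j+1]$ contains an anchor, and the first such anchor is at or after $\theta$. Since $\phi_a < \theta < \phi_{a+1}$, this anchor equals $\phi_{a+1}$. By the minimality of $i$, the set $M_{j,i-1}$ is disjoint from $[j,\phi_{a+1}]$. In other words, the interval
\[
\bigl\{ t \in \real : |t-\sigma(\theta')[c]| \leq 1 \text{ for some } \theta' \in [j,\phi_{a+1}] \bigr\}
\]
avoids $W_{c,i-1}$. This interval contains $s$, by taking $\theta' = \theta$, and it contains $v_{a+1}[c]$, by taking $\theta' = \phi_{a+1}$. Hence $s \in W_c(v_{a+1})$ and $y \in Z_a$.
\end{proof}

\begin{lemma}\label{lem:count}
For each $\tau \in T$, at most $K = O(m/k)^k \cdot (bh)^{2k-4} \cdot O(1/\eps)^{4dk-1}$ configurations satisfy constraints~1 and~2. Given the zones, they can be listed in $O(Kkd)$ time.
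\end{lemma}
\begin{proof}
There are at most $2^k$ choices for $(r_1,\ldots,r_g)$ and at most $\binom{m+k}{k} \leq (6m/k)^k$ choices for $(a_1,\ldots,a_g)$.

A zone is a union of at most $2dbh$ segments. Each has extent at most 52 along a steep axis, and hence Euclidean length at most $104\sqrt{d}$. So the points within distance 2 of a zone are covered by $O(d^{3/2}bh)$ balls of radius 3. This leaves $bh \cdot O(1/\eps)^d$ choices for each of the $2g \leq 2k-4$ link endpoints. The first and last pins have $O(1/\eps)^d$ choices each.

The codes of all links together have at most $37^{2k} \cdot (1+1/\eps)^k \cdot O(1/\eps)^{dk}$ choices. In the product of these bounds, the exponent of $O(1/\eps)$ is $d(2k-2)+k+dk \leq 4dk-1$. We list the configurations by running through all choices.
\end{proof}

\subsection{Forward construction}
\label{sec:forward}

We test constraint~3 by propagating intervals, as Alt and Godau~\cite{AG95} do for deciding $d_F$. Put $\rho = 1+6\eps$. Write the configuration as a curve $(u_0,\ldots,u_f)$ in which every core is one edge, so $f \leq 3k$. Let $F_{j,a}$ be the interval of points of $\tau_a$ within distance $\rho$ of $u_j$.

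Let $R_{j,a}$ consist of the points $y \in \tau_a$ for which there is a matching, within distance $\rho$, between $(u_0,\ldots,u_j)$ and the prefix of $\tau$ ending at $y$ that has the following properties. Every link or initial part of a link is matched inside one edge of $\tau$. If $u_{j-1}u_j$ belongs to a link, the edge used for that link is $\tau_a$. For $j \geq 1$, the convexity of balls implies that $R_{j,a}$ is empty or consists of all points of $F_{j,a}$ from some point onward.

We reject at once if $\|u_0-v_1\| > \rho$. Otherwise, we start from the point $v_1$ and process $j = 1,\ldots,f$ in order.

\vspace{4pt}

\underline{Case 1}: $u_{j-1}u_j$ is a core. It can be matched to any subcurve of $\tau$. So the sets $R_{j,a}$ follow from those of the previous step by one row of the free space propagation in~\cite{AG95}, which takes $O(md)$ time.

\vspace{4pt}

\underline{Case 2}: $u_{j-1}u_j$ belongs to a link. The matching must stay on its current edge. So $R_{j,a}$ is empty if $R_{j-1,a}$ is empty, and otherwise it consists of the points of $F_{j,a}$ at or after the first point of $R_{j-1,a}$. This also takes $O(md)$ time over all $a$.

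\vspace{4pt}

The configuration $\rho$-fits $\tau$ exactly when the end of $\tau$ is in $R_{f,m-1}$.

\begin{lemma}\label{lem:forward}
Constraint~3 can be tested in $O(mkd)$ time for a given configuration and a given $\tau \in T$.
\end{lemma}

\subsection{The data structure}
\label{sec:structure}

We store the sorted coordinates and a dictionary on $\bigcup_{\tau \in T}\mathcal{I}(\tau)$. The entry of a configuration $\Psi$ holds the list of curves $\tau$ with $\Psi \in \mathcal{I}(\tau)$. A query $\sigma$ looks up every element of $\mathcal{Q}(\sigma)$. It returns the first curve of any list found, or ``no'' if none is found. Lemmas~\ref{lem:round}(ii) and~\ref{lem:meet} give the two properties that make this correct.
\begin{enumerate}[(A)]
\item Every curve in a list found is within distance $1+12\eps$ of $\sigma$.
\item Every curve of $T$ within distance 1 of $\sigma$ is in some list found.
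\end{enumerate}

The dictionary is a sorted array of at most $nK$ strings of $O(kd)$ integers. With longest common prefix information, a search takes $O(kd+\log(nK))$ time~\cite{MM93}, which is $O(kd\log(N/\eps))$. The dictionary uses $O(nKkd)$ space. By Lemmas~\ref{lem:count} and~\ref{lem:forward}, listing, testing and sorting take $O\bigl(nK(mkd+k^2d^2\log(N/\eps))\bigr)$ time. These bounds also cover the sorted coordinates and the zones, which are not needed if $k = 2$. We have $b \leq 2N^{1/h}$, and factors $2^{O(k)}$, $\mathrm{poly}(d)$ and $\log(1/\eps)$ are absorbed by $\Gamma$. Replacing $\eps$ by $1/\lceil 12/\eps\rceil$ gives our main result.

\begin{theorem}\label{thm:near}
Let $T$ be a set of $n$ curves in $\real^d$ with $m$ vertices each. Let $2 \leq k \leq m$, $\delta > 0$, $\eps \in (0,1/2]$, and $N = mn$. For every positive integer $h \leq \lceil\log N\rceil$, there is a deterministic $(1+\eps,\delta)$-ANN structure under $d_F$ for queries with $k$ vertices that has size at most
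\[
S = n \cdot O(m/k)^k \cdot O(1/\eps)^{4dk} \cdot \bigl(hN^{1/h}\bigr)^{2k-4}.
\]
The preprocessing time is $O((m+\log n)S)$, and the query time is $O\bigl(h^{2k-4}kd\log(N/\eps)\bigr)$.
\end{theorem}

\section{Nearest neighbors, high dimensions, and long curves}
\label{sec:extensions}

Har-Peled~et~al.~\cite{HIM12} reduce nearest neighbor search to fixed-radius search in any metric space. Their fast construction uses input points as queries, which we cannot do when $m > k$. The following lemma replaces that step. In it, $\tau^*$ is a curve with $k$ vertices such that $d_F(\tau,\tau^*) \leq 4\,d_F(\tau,\sigma)$ for every curve $\sigma$ with $k$ vertices. Such a curve can be computed in $O(m^3\log m) \cdot \mathrm{poly}(d)$ time~\cite[Lemma~7.1]{BDG19}.

\begin{lemma}\label{lem:cluster}
Let $P \subseteq T$ and $r > 0$. Given $\tau^*$ and $d_F(\tau,\tau^*)$ for all $\tau \in P$, we can partition $P$ in $O((m+\log n)S|P|/n)$ time into clusters of diameter less than $4r|P|$, so that any two curves within distance $r/6$ of a common $k$-vertex curve are in the same cluster.
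\end{lemma}
\begin{proof}
Build the dictionary of Section~\ref{sec:structure} for $P$ and radius $r$, keeping the values of $h$ and $b$. Form a graph on $P$ with two kinds of edges. First, join consecutive curves in every list. Second, for every $\tau$ with $d_F(\tau,\tau^*) \leq r$, query with $\tau^*$ and join $\tau$ to the first curve of every list found. The clusters are the connected components.

All curves in a list are within $2r$ of its configuration by constraint~3. All curves found for $\tau^*$ are within $3r$ of $\tau^*$ by (A). So adjacent curves are within $4r$ of each other, which bounds the diameter. If $\tau$ and $\tau'$ are within $r/6$ of a $k$-vertex curve, then $d_F(\tau,\tau^*) \leq 2r/3$ and $d_F(\tau^*,\tau') \leq r$. By (B), $\tau'$ is in a list found for $\tau^*$, so it is in the cluster of $\tau$.
\end{proof}

Appendix~\ref{app:nearest} combines Lemma~\ref{lem:cluster} with the recursion of~\cite{HIM12} to prove the next result.

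\begin{theorem}\label{thm:nearest}
With the parameters of Theorem~\ref{thm:near}, there is a $(1+\eps)$-ANN structure of size $S' = O\bigl(S\eps^{-1}\log^2(N/\eps)\bigr)$. It is built in $O((m+\log n)S')$ expected time, and it answers every query correctly in $O\bigl(h^{2k-4}kd\log^2(N/\eps)\bigr)$ time.
\end{theorem}

Random projection to $O(\eps^{-2}\log N)$ dimensions is known to preserve $d_F$ approximately~\cite{PR23,ELM26}. In that dimension, the query time bound of~\cite{CH23b} exceeds $N$, and the size bound of~\cite{CH24} is superpolynomial. Our structure with $h = 1$ has neither problem.

\begin{theorem}\label{thm:high}
There is a randomized $(1+\eps)$-ANN structure of size $N^{O(k\eps^{-2}\log(1/\eps))}+O(d\eps^{-2}\log N)$ with query time $O\bigl(k\eps^{-2}\log N \cdot (d+\log^2(N/\eps))\bigr)$. The expected preprocessing time is $d \cdot N^{O(k\eps^{-2}\log(1/\eps))}$. Each fixed query is answered correctly with probability at least $1-1/N$.
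\end{theorem}
\begin{proof}
Let $A$ be a $d' \times d$ matrix of independent centered Gaussians of variance $1/d'$. For $\mu \leq 1/2$, a suitable $d' = O(\eps^{-2}\log(1/\mu))$, and any fixed subspace of dimension at most 3, with probability at least $1-\mu$ every $x$ in the subspace satisfies $(1-\eps)\|x\| \leq \|Ax\| \leq (1+\eps)\|x\|$~\cite[Section~2.1]{Woo14}. Take $\mu = N^{-3}$.

Fix a query $\sigma$. The differences between points on one query edge and points on one input edge span a subspace of dimension at most 3. There are at most $kN \leq N^2$ such pairs of edges. So, with probability at least $1-1/N$, the map $A$ preserves all these distances within a factor $1\pm\eps$. It then preserves the cost of every matching, and hence $d_F(\sigma,\tau)$ for every $\tau \in T$, within the same factor.

Store $A$ and apply Theorem~\ref{thm:nearest} with $h = 1$ to the projected curves. We have $O(1/\eps)^{4d'k} = N^{O(k\eps^{-2}\log(1/\eps))}$, and projecting a query takes $O(kdd')$ time. Finally, rescale $\eps$ by a constant.
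\end{proof}

When the input curves are long, we can simplify them first, at the cost of a larger ratio.

\begin{theorem}\label{thm:three}
For fixed $d \geq 2$, there is a $(3+\eps,\delta)$-ANN structure of size $S'' = n \cdot O(1/\eps)^{4dk} \cdot \log^{2k-4}(kn)$ with query time $O(\log(kn))^{2k-4} \cdot O(k\log(kn/\eps))$. It is built in $mn\eps^{-O(1)}+O((k+\log n)S'')$ time.
\end{theorem}
\begin{proof}
Cheng~et~al.~\cite{CHJ25} compute in $m\eps^{-O(1)}$ time a curve $\tau'$ with $d_F(\tau,\tau') \leq (1+\eps)\delta$ that has at most twice the minimum number of vertices of a curve within distance $\delta$ of $\tau$. If $\tau'$ has more than $2k$ vertices, no query is within $\delta$ of $\tau$, and we discard $\tau$. Apply Theorem~\ref{thm:near} to the remaining curves $\tau'$ with radius $(2+\eps)\delta$ and the largest $h$. If $d_F(\sigma,\tau) \leq \delta$, then $d_F(\sigma,\tau') \leq (2+\eps)\delta$, so some curve is returned. The original of any returned curve is within $(1+\eps)(2+\eps)\delta+(1+\eps)\delta$ of $\sigma$. Now rescale $\eps$.
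\end{proof}

\section{Lower bound}
\label{sec:lower}

For $\mathbf{a},\mathbf{q} \in [U]^D$, write $\mathbf{a} \leq \mathbf{q}$ if $a_i \leq q_i$ for all $i \in [D]$. We show that approximate searching among planar curves can decide this relation exactly. Thus orthogonal range searching in $\Omega(k)$ dimensions is a special case of our problem. Reductions from range searching to exact Fr\'echet queries appear in~\cite{AD18,BD24}, and planar gadgets with a gap of 3 appear in~\cite{BDNP22}.

\begin{lemma}\label{lem:dominance}
Vectors $\mathbf{a},\mathbf{q} \in [U]^D$ can be mapped separately to planar curves $\tau^{\mathbf{a}}$ and $\sigma^{\mathbf{q}}$, with $2D+2$ vertices and integer coordinates of magnitude $O(DU)$, so that $d_F(\sigma^{\mathbf{q}},\tau^{\mathbf{a}}) \leq 1$ if $\mathbf{a} \leq \mathbf{q}$, and $d_F(\sigma^{\mathbf{q}},\tau^{\mathbf{a}}) \geq 3$ otherwise.
\end{lemma}
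\begin{proof}
Put $B = 10(U+1)$. Define $X_i(t) = (i-1)B+10t$ for odd $i$, and $X_i(t) = iB-10t$ for even $i$. Both curves run from abscissa 0 to abscissa $DB$ along alternating horizontal and vertical edges. The curve $\tau^{\mathbf{a}}$ starts at height 2 and switches between heights 2 and 0 at each abscissa $X_i(a_i)$. The curve $\sigma^{\mathbf{q}}$ starts at height 1 and switches between heights 1 and $-1$ at each $X_i(q_i)$.

Suppose that $\mathbf{a} \leq \mathbf{q}$. Traverse the curves with equal abscissas, letting one wait while the other moves vertically. For odd $i$, we can let $\tau^{\mathbf{a}}$ descend before $\sigma^{\mathbf{q}}$ does. For even $i$, we can let $\sigma^{\mathbf{q}}$ ascend before $\tau^{\mathbf{a}}$ does. At every moment, $\sigma^{\mathbf{q}}$ is at height 1 or $\tau^{\mathbf{a}}$ is at height 0, so the distance is at most 1.

Suppose that $a_i > q_i$ for some $i$. The open interval between $X_i(a_i)$ and $X_i(q_i)$ has length at least 10. Over this interval, $\tau^{\mathbf{a}}$ is at height 2 and $\sigma^{\mathbf{q}}$ is at height $-1$. The point of $\tau^{\mathbf{a}}$ above its midpoint is at distance at least 3 from all of $\sigma^{\mathbf{q}}$.
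\end{proof}

Consider the problem of deciding whether a query point lies in one of $n$ axis-parallel rectangles in the plane with polynomially bounded integer coordinates. P\u{a}tra\c{s}cu~\cite[Theorem~2 and Section~2.1]{Pat11} proved that a structure with $S \geq n$ cells of $w = \Theta(\log n)$ bits needs $\Omega(\log n/\log(Sw/n))$ probes for this problem. For coordinates in $[U-1]$, the point $(x,y)$ lies in $[x_1,x_2]\times[y_1,y_2]$ exactly when
\[
(x_1,\,U-x_2,\,y_1,\,U-y_2) \leq (x,\,U-x,\,y,\,U-y).
\]
Apply Lemma~\ref{lem:dominance} with $D = 4$. For $\lambda < 3$, a $(\lambda,1)$-ANN structure returns a curve exactly when the point lies in some rectangle.

\begin{theorem}\label{thm:lower}
Let $1 \leq \lambda < 3$. Consider $(\lambda,1)$-ANN for $n$ planar curves with $k = m = 10$ and polynomially bounded integer coordinates. In the cell-probe model with $w = \Theta(\log n)$ bits per cell, every deterministic structure with $S \geq n$ cells has query time $\Omega(\log n/\log(Sw/n))$. In particular, the query time is $\Omega(\log n/\log\log n)$ if $S = n\log^{O(1)} n$.
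\end{theorem}

\begin{thebibliography}{99}

\bibitem{AD18} P.~Afshani and A.~Driemel. On the complexity of range searching among curves. In \emph{Proc.\ SODA}, 2018.

\bibitem{AG95} H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{Int.\ J.\ Comput.\ Geom.\ Appl.}, 5:75--91, 1995.

\bibitem{BM80} J.~L.~Bentley and H.~A.~Maurer. Efficient worst-case data structures for range searching. \emph{Acta Informatica}, 13:155--168, 1980.

\bibitem{BD24} L.~Blank and A.~Driemel. Range reporting for time series via rectangle stabbing. arXiv:2401.03762, 2024.

\bibitem{BDNP22} K.~Bringmann, A.~Driemel, A.~Nusser, and I.~Psarros. Tight bounds for approximate near neighbor searching for time series under the Fr\'echet distance. In \emph{Proc.\ SODA}, 2022.

\bibitem{BDG19} K.~Buchin, A.~Driemel, J.~Gudmundsson, M.~Horton, I.~Kostitsyna, M.~L\"offler, and M.~Struijs. Approximating $(k,\ell)$-center clustering for curves. In \emph{Proc.\ SODA}, 2019.

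\bibitem{CH23a} S.-W.~Cheng and H.~Huang. Curve simplification and clustering under Fr\'echet distance. In \emph{Proc.\ SODA}, 2023. arXiv:2207.07809.

\bibitem{CH23b} S.-W.~Cheng and H.~Huang. Approximate nearest neighbor for polygonal curves under Fr\'echet distance. In \emph{Proc.\ ICALP}, 2023. arXiv:2304.14643.

\bibitem{CH24} S.-W.~Cheng and H.~Huang. Solving Fr\'echet distance problems by algebraic geometric methods. In \emph{Proc.\ SODA}, 2024.

\bibitem{CHJ25} S.-W.~Cheng, H.~Huang, and L.~Jiang. Simplification of trajectory streams. arXiv:2503.23025, 2025.

\bibitem{CDK23} J.~Conradi, A.~Driemel, and B.~Kolbe. $(1+\eps)$-ANN data structure for curves via subspaces of bounded doubling dimension. arXiv:2307.08521, 2023.

\bibitem{DKS16} A.~Driemel, A.~Krivo\v{s}ija, and C.~Sohler. Clustering time series under the Fr\'echet distance. In \emph{Proc.\ SODA}, 2016.

\bibitem{DP20} A.~Driemel and I.~Psarros. $(2+\epsilon)$-ANN for time series under the Fr\'echet distance. arXiv:2008.09406, 2020.

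\bibitem{DS17} A.~Driemel and F.~Silvestri. Locality-sensitive hashing of curves. In \emph{Proc.\ SoCG}, 2017.

\bibitem{ELM26} M.~Ebbens, J.~Lu, and A.~Munteanu. Dimension reduction for curves: simplified and generalized. arXiv:2607.03112, 2026.

\bibitem{EP18} I.~Z.~Emiris and I.~Psarros. Products of Euclidean metrics and applications to proximity questions among curves. In \emph{Proc.\ SoCG}, 2018.

\bibitem{FFK20} A.~Filtser, O.~Filtser, and M.~J.~Katz. Approximate nearest neighbor for curves: simple, efficient, and deterministic. In \emph{Proc.\ ICALP}, 2020.

\bibitem{HIM12} S.~Har-Peled, P.~Indyk, and R.~Motwani. Approximate nearest neighbor: towards removing the curse of dimensionality. \emph{Theory of Computing}, 8:321--350, 2012.

\bibitem{Ind02} P.~Indyk. Approximate nearest neighbor algorithms for Fr\'echet distance via product metrics. In \emph{Proc.\ SoCG}, 2002.

\bibitem{MM93} U.~Manber and G.~Myers. Suffix arrays: a new method for on-line string searches. \emph{SIAM J.\ Comput.}, 22:935--948, 1993.

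\bibitem{Mir20} M.~Mirzanezhad. On the approximate nearest neighbor queries among curves under the Fr\'echet distance. arXiv:2004.08444, 2020.

\bibitem{Pat11} M.~P\u{a}tra\c{s}cu. Unifying the landscape of cell-probe lower bounds. \emph{SIAM J.\ Comput.}, 40:827--847, 2011. Numbering as in arXiv:1010.3783.

\bibitem{PR23} I.~Psarros and D.~Rohde. Random projections for curves in high dimensions. In \emph{Proc.\ SoCG}, 2023.

\bibitem{Woo14} D.~P.~Woodruff. Sketching as a tool for numerical linear algebra. \emph{Found.\ Trends Theor.\ Comput.\ Sci.}, 10:1--157, 2014.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:slide}}
\label{app:slide}

\noindent\textbf{Lemma~\ref{lem:slide}.}~~\emph{Let $\pi$ be a link and let $yy'$ be a segment.}
\begin{enumerate}[(i)]
\item \emph{If $d_F(\pi,yy') \leq 1$, the rounding of $\pi$ does not fail.}
\item \emph{Suppose that the rounding does not fail and that $\rho \leq 2$. If one of $\pi$ and $\tilde{\pi}$ is within Fr\'echet distance $\rho$ of $yy'$, the other is within $\rho+6\eps$.}
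\end{enumerate}

\begin{proof}
Keep the notation of Section~\ref{sec:config} and put $f = (y'-y)/L$. By linear interpolation, a curve $(p_0,\ldots,p_{r+1})$ is within Fr\'echet distance $\rho$ of $yy'$ if and only if there are reals
\begin{equation}\label{eq:witness}
0 = s_0 \leq s_1 \leq \cdots \leq s_{r+1} = L \quad \text{with} \quad \|p_j-(y+s_jf)\| \leq \rho \ \text{ for all } j.
\end{equation}
Suppose that this holds for $\pi$ or for $\tilde{\pi}$. The endpoints of either curve are within $\eps$ of $x$ and $x'$, so $\|x-y\|$ and $\|x'-y'\|$ are at most $\rho+\eps$. Therefore,
\begin{equation}\label{eq:parallel}
\|e-f\| \leq 2(\rho+\eps)/L, \qquad \|(x+se)-(y+sf)\| \leq \rho+\eps \ \text{ for all } s \in [0,L].
\end{equation}

Consider (i). Apply \eqref{eq:witness} and \eqref{eq:parallel} to $\pi$ with $\rho = 1$. As $\|e\| < 1$, we get $\|u_j-x-\lfloor s_j\rfloor e\| \leq 1+(1+\eps)+1 \leq 4$. If $t_{j-1} \leq \lfloor s_{j-1}\rfloor$, then $\lfloor s_j\rfloor$ is a candidate for $t_j$ in Step~1. By induction, every $t_j$ exists and is at most $\lfloor s_j\rfloor$.

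Consider (ii). The rounding has three properties.
\begin{enumerate}[(a)]
\item $t_0 = \tilde{t}_0 = 0$, $t_{r+1} = \tilde{t}_{r+1} = L$, and $|t_j-\tilde{t}_j| \leq \eps E \leq \eps L$ for all $j$.
\item For each $j \in [r+1]$, the gaps $t_j-t_{j-1}$ and $\tilde{t}_j-\tilde{t}_{j-1}$ are equal, or both are at least 36. Indeed, if $t_j-t_{j-1} \leq 36$, then $t_j-G_j = t_{j-1}-G_{j-1}$, so $\nu_j = \nu_{j-1}$ and both gaps equal $\gamma_j$. Otherwise, $\gamma_j = 36$ and $\nu_j \geq \nu_{j-1}$.
\item $\|z_j-\hat{z}_j\| \leq \eps$, and both vectors have norm at most $4+\eps$.
\end{enumerate}
These properties are symmetric in $\pi$ and $\tilde{\pi}$, and we use nothing else about the two curves besides \eqref{eq:parallel}. So we may assume that $d_F(\pi,yy') \leq \rho$. Take the values $s_j$ from \eqref{eq:witness} for $\pi$, and define
\[
\tilde{s}_j = s_j+\tilde{t}_j-t_j.
\]
We show that these values satisfy \eqref{eq:witness} for $\tilde{\pi}$ and the radius $\rho+6\eps$. By (a), $\tilde{s}_0 = 0$ and $\tilde{s}_{r+1} = L$.

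We first check the order. If the two gaps in (b) are equal, then $\tilde{s}_j-\tilde{s}_{j-1} = s_j-s_{j-1} \geq 0$. Otherwise, both gaps are at least 36, so $L \geq 36$ and $\|e\| \geq 1/2$. For every index $i$,
\[
|s_i-t_i| \cdot \|e\| \leq \|(x+s_ie)-(y+s_if)\|+\|(y+s_if)-u_i\|+\|z_i\| \leq 2\rho+4+2\eps \leq 9.
\]
Thus $|s_i-t_i| \leq 18$, and
\[
\tilde{s}_j-\tilde{s}_{j-1} = (\tilde{t}_j-\tilde{t}_{j-1})+(s_j-t_j)-(s_{j-1}-t_{j-1}) \geq 36-18-18 = 0.
\]

It remains to check the distances. We have
\[
\tilde{u}_j-(y+\tilde{s}_jf) = \bigl(u_j-(y+s_jf)\bigr)+(\tilde{t}_j-t_j)(e-f)+(\hat{z}_j-z_j).
\]
By (a), (c) and \eqref{eq:parallel}, the norm of the right side is at most $\rho+2\eps(\rho+\eps)+\eps \leq \rho+6\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nearest}}
\label{app:nearest}

\noindent\textbf{Theorem~\ref{thm:nearest}.}~~\emph{With the parameters of Theorem~\ref{thm:near}, there is a $(1+\eps)$-ANN structure of size $S' = O\bigl(S\eps^{-1}\log^2(N/\eps)\bigr)$. It is built in $O((m+\log n)S')$ expected time, and it answers every query correctly in $O\bigl(h^{2k-4}kd\log^2(N/\eps)\bigr)$ time.}

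\begin{proof}
The recursion follows Har-Peled~et~al.~\cite{HIM12}. Compute $\tau^*$ and $d_F(\tau,\tau^*)$ for all $\tau \in T$. We build a tree whose nodes are subsets of $T$. The root is $T$, and the leaves are singletons.

\vspace{6pt}

\noindent\textbf{Construction.} Consider a node $P$ with $p = |P| \geq 2$. For $\tau \in P$, let $R(\tau)$ be the least radius such that more than $p/2$ curves of $P$ are within that distance of $\tau$. Pick $\tau \in P$ uniformly at random, and compute $R = R(\tau)$ and the set $B$ of curves of $P$ within distance $R$ of $\tau$.

If $R = 0$, the node has the single child $(P \setminus B) \cup \{\tau\}$, and every query passes directly to it. Otherwise, apply Lemma~\ref{lem:cluster} with $r = R/(8p)$, which gives clusters of diameter less than $R/2$. If some cluster has more than $p/2$ curves, start again with a new $\tau$.

A trial succeeds with probability more than $1/2$. To see this, let $R_0$ be the minimum of $R(\cdot)$ over $P$. More than half of the curves are within $R_0$ of a minimizer. If $\tau$ is one of them, then $R \leq 2R_0$, so every cluster has diameter less than $R_0$. By the definition of $R_0$, no such cluster has more than $p/2$ curves.

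Let the \emph{outer set} $P'$ consist of $\tau$ and one curve from each cluster disjoint from $B$. It has at most $\lceil p/2\rceil$ curves, and no more curves than there are clusters. Every curve of $P$ is within $2R$ of a curve of $P'$. The children of $P$ are the clusters and $P'$. At $P$, we store the structure of Theorem~\ref{thm:near} for each radius $\delta_i = (1+\eps)^ir/12$ with $0 \leq i \leq I$, where $I$ is the least index with $\delta_I \geq 2nR/\eps$. So $I = O(\eps^{-1}\log(n/\eps))$.

\vspace{6pt}

\noindent\textbf{Query.} At a leaf, return its curve. At a node $P$ with $R > 0$, there are three cases.

\vspace{4pt}

\underline{Case 1}: The structure for $\delta_0$ returns a curve $\tau'$. Then $\tau'$ and the nearest neighbor of $\sigma$ in $P$ are both within $r/6$ of $\sigma$. By Lemma~\ref{lem:cluster}, they are in the same cluster, and we continue there.

\vspace{4pt}

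\underline{Case 2}: The structures for $\delta_0$ and $\delta_I$ both answer ``no''. Then all curves of $P$ are farther than $2nR/\eps$ from $\sigma$. We continue at $P'$, which increases the nearest neighbor distance by at most $2R$, and hence by a factor of at most $1+\eps/n$.

\vspace{4pt}

\underline{Case 3}: Otherwise, binary search finds an index $i$ such that $\delta_i$ gives ``no'' and $\delta_{i+1}$ gives a curve. We return that curve. Its distance from $\sigma$ is at most $(1+\eps)^2$ times the minimum over $P$.

\vspace{6pt}

\noindent\textbf{Analysis.} The tree has depth at most $\lceil\log n\rceil$. So the approximation ratio is at most $(1+\eps)^2(1+\eps/n)^n = 1+O(\eps)$, and a query makes $O(\log n+\log I) = O(\log(N/\eps))$ fixed-radius queries.

If $P$ has $q$ clusters, the sum of $|C|-1$ over its children $C$ is at most $(p-q)+(q-1) = p-1$. The same bound holds when $R = 0$. Hence the internal nodes at any one depth hold at most $2n$ curves in total. We use the same $h$ and $b$ at all nodes, so each fixed-radius structure takes $S/n$ space per curve. This gives the bound $S'$. The expected cost of building these structures and the clusters is $O((m+\log n)S')$.

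Each Fr\'echet distance takes $O(m^2\log m) \cdot \mathrm{poly}(d)$ time~\cite{AG95}, and we compute $O(n\log N)$ of them in expectation. The curves $\tau^*$ take $O(nm^3\log m) \cdot \mathrm{poly}(d)$ time. Since $k \geq 2$, the constants in $S$ can be chosen so that $S \geq nm^22^d$, and both costs are within the stated bound. Rescaling $\eps$ by a constant completes the proof.
\end{proof}

\end{document}
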